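\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Stable currents in homogeneous spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Lawson and Simons on quarter pinched
manifolds for all homogeneous metrics. For homogeneous spheres the
optimal pinching constant turns out to be $1/5$. At that value, stable
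currents occur only in the geodesic spheres of radius $\pi/4$ of the
projective spaces, and they consist of Hopf fibers.
\end{abstract}

Lawson and Simons \cite{LS} showed that a round sphere $\Sf^n$ carries
no stable current of dimension $1\leq p\leq n-1$. They conjectured the
same for any compact simply connected Riemannian manifold with strictly
$1/4$-pinched sectional curvature. In this paper we settle the
conjecture for homogeneous manifolds, find the best pinching constant
for homogeneous spheres, and describe the limiting case. The conjecture
for arbitrary metrics is not settled here.

For arbitrary metrics, Howard \cite{H} obtained the conclusion under a
stronger pinching that depends on the dimensions; see \cite{HaW} for a
recent account, which includes the constant $0.77$. Other results
concern special classes of metrics. The conjecture holds for Euclidean
hypersurfaces by Howard and Wei \cite{HoW}, and Hu and Wei \cite{HuW}
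lowered the constant to $1/5$ for them. Conformal spheres were studied by
Franz and Trinca \cite{FT}. The work closest to ours is by Torralbo and
Urbano \cite{TU}, who treated the spheres obtained by shortening the
Hopf circles. This leaves the metrics invariant under $Sp(r+1)$, which
depend on three parameters, those invariant under $Spin(9)$, and those
with lengthened Hopf circles.

Our argument follows the scheme that Dajczer and Vlachos \cite{DV}
applied to Ricci pinched submanifolds. One averages the second
variation over the conformal gradient fields of the round sphere, as in
\cite{LS}, and shows that a curvature bound which need not be strict
gives the average a sign. A stable object then forces equality in every
estimate, and these equalities produce a fibration by round spheres. In
\cite{DV} the average is controlled by the second fundamental form of an
immersion. Here it is controlled by the rotation of the eigenspaces of
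the metric along great circles, and we compute it in closed form.
\vspace{1ex}

By a \emph{$p$-varifold} in a compact manifold $M^n$ we mean a nonzero
finite positive measure $\mu$ on the bundle of tangent $p$-planes, and
we always assume that $1\leq p\leq n-1$. Given the flow $\phi_s$ of a
smooth vector field, let $J\phi_s(\sigma)$ be the factor by which
$d\phi_s$ multiplies the volume of the plane $\sigma$. We call $\mu$
\emph{stable} if, for every such flow, the function
$s\mapsto\int J\phi_s\,d\mu$ has vanishing first derivative and
nonnegative second derivative at $s=0$. A nonzero rectifiable current
with coefficients in $\Z$ or $\Z_k$ is stable if its associated varifold
is. This covers the stable currents of \cite{LS} and the compact minimal
submanifolds with nonnegative second variation.

The projective spaces are normalized to have sectional curvature
between $1$ and $4$.

\begin{theorem}\label{thm1}
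Let $M^n$, $n\geq 2$, be a homogeneous Riemannian manifold homeomorphic
to a sphere whose sectional curvature satisfies
\begin{equation}
1\leq K\leq 5.\tag{$*$}
\end{equation}
Then there are two possibilities:
\vspace{1ex}

\noindent $(i)$ There are no stable varifolds in $M^n$. This is what
happens whenever $\max K<5\min K$.
\vspace{1ex}

\noindent $(ii)$ $M^n$ is isometric to a geodesic sphere of radius
$\pi/4$ in $\C P^k$ or $\Hq P^k$, $k\geq2$, or in $\Oc P^2$. Its Hopf
fibers are stable. Every stable varifold has the dimension of the
fibers and is tangent to them, and every stable current is supported on
finitely many fibers.
\end{theorem}

Together with the sphere theorem of Berger \cite{Be} and Klingenberg
\cite{K}, this gives the homogeneous case of the conjecture.

\begin{corollary}
A compact simply connected homogeneous Riemannian manifold with
$1/4<K\leq1$ carries no stable varifold. In particular, it has no stable
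current and no compact stable minimal submanifold of positive dimension
and codimension.
\end{corollary}

Let $\Sf^n_t$ denote the \emph{Berger sphere} obtained from the unit
sphere by multiplying the metric by $t>0$ along the fibers of a Hopf
fibration, of dimension $q=1,3$ or $7$ with $q<n$. The manifolds in part
$(ii)$ above are homothetic to $\Sf^n_{1/2}$. For smaller $t$, stable
varifolds appear one dimension after another. Set
$$
b(p,q)=\min\Big\{\frac12,\frac{q}{p+q}\Big\}.
$$

\begin{theorem}\label{thm2}
Assume that $b(p,q)\leq t<2$ and that $\Sf^n_t$ carries a stable
$p$-varifold $\mu$. Then $p\geq q$, $t=b(p,q)$, and $\mu$-almost every
plane contains the tangent space of the Hopf fiber. If $\mu$ is given by
a compact connected embedded submanifold $\Sigma^p$, then we have:
\vspace{1ex}

\noindent $(i)$ If $q=1$, then $\Sigma^p$ is the circle bundle over a
complex submanifold of the complex projective space.
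\vspace{1ex}

\noindent $(ii)$ If $q=3$, then $\Sigma^p$ is the unit sphere of a
quaternionic subspace.
\vspace{1ex}

\noindent $(iii)$ If $q=7$, then $\Sigma^p$ is a Hopf fiber.
\end{theorem}

For $q=1$, $t\leq1$ and smooth submanifolds, Theorem \ref{thm2} is due
to Torralbo and Urbano \cite{TU}. The submanifolds in parts $(ii)$ and
$(iii)$ are indeed stable for $t=b(p,q)$, as we verify in the last
section.

\section{The pinching condition}

Let $\<\,,\>$ be the round metric of the unit sphere
$\Sf^n\subset\F^{r+1}$, where $\F=\C$, $\F=\Hq$, or $\F=\Oc$ and $r=1$.
Let $e_1,\dots,e_q$ be the imaginary units of $\F$. We write
$T\Sf^n=\V\oplus\Ho$ for the splitting into the vertical and horizontal
spaces of the Hopf fibration, and set $m=n-q$. We allow $\F=\Hq$ and
$r=0$, in which case $m=0$. Otherwise $m\geq q+1$.

If $\F\neq\Oc$, set $\xi_i(x)=xe_i$ and $J_ia=ae_i$ for $a\in\Ho_x$. If
$\F=\Oc$, the fibers are the unit spheres of the subspaces
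$\{(u,zu):u\in\Oc\}$, $z\in\Oc$, and of $0\times\Oc$. We then use the
action of $Spin(9)$ to take $x=(1,0)$, and set $\xi_i=(e_i,0)$ and
$J_i(0,y)=(0,ye_i)$. In all cases $\xi_1,\dots,\xi_q$ is an orthonormal
basis of $\V_x$, and the $J_i$ are anticommuting orthogonal complex
structures on $\Ho_x$.

We consider the metrics $g=\<G\,\cdot,\cdot\>$ given by
\begin{equation}\label{metric}
G|_{\Ho}=I,\qquad G\xi_i=t_i\xi_i,\qquad 0<t_1\leq\dots\leq t_q,
\end{equation}
where all the $t_i$ coincide if $\F=\Oc$. The classification of
transitive actions on spheres yields the following.

\begin{theorem}{\em(\cite{Bo}, \cite{MS}, \cite{Z})}\label{class}
A homogeneous Riemannian manifold homeomorphic to a sphere is homothetic
to a round sphere or to $(\Sf^n,g)$ with $g$ as in \eqref{metric}.
\end{theorem}

For $a\in\R^{n+1}$ let $\phi^a_s$ be the flow of the vector field
$a-\<a,x\>x$. Measuring volumes with $g$, we define
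$$
\Theta(\sigma)=\sum_a\frac{d^2}{ds^2}\Big|_{s=0}J\phi^a_s(\sigma),
$$
where $a$ runs over an orthonormal basis of $\R^{n+1}$. Since
$\phi^a_s=\phi^{sa}_1$, this is the trace of a quadratic form in $a$, and
thus it is independent of the basis. Any stable varifold satisfies
\begin{equation}
\int\Theta\,d\mu\geq0.\tag{$\#$}
\end{equation}

Both theorems rest on the next result.

\begin{proposition}\label{prop}
Let $g$ be as in \eqref{metric} and let $\sigma$ be a tangent $p$-plane,
$1\leq p\leq n-1$.
\vspace{1ex}

\noindent $(i)$ Assume that
\begin{equation}\label{c1}
1/2\leq t_i<2\;\;\text{for all } i,\quad\text{if } m>0,
\end{equation}
and that
\begin{equation}\label{c2}
t_2+t_3\leq4t_1\;\;\text{and}\;\;t_3/t_1+t_3/t_2<4,\quad\text{if } q=3.
\end{equation}
Then $\Theta(\sigma)\leq0$. Equality is possible only in these cases:
\begin{itemize}
\item[(a)] $\sigma=\V$ and $t_i=1/2$ for all $i$.
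\item[(b)] $q=3$, $\sigma=\R\xi_1$ and $t_2+t_3=4t_1$, with $t_1=1/2$ if
$m>0$.
\end{itemize}

\noindent $(ii)$ Assume that $p\geq q$ and that all the $t_i$ equal $t$,
where $q/(p+q)\leq t\leq1$. Then $\Theta(\sigma)\leq0$. Equality is
possible only if $t=q/(p+q)$ and $\V\subset\sigma$.
\end{proposition}

We derive it from a formula for $\Theta$. Let $P$ be the projection onto
$G^{1/2}\sigma$, orthogonal for the round metric, and set
$$
c_i=\<P\xi_i,\xi_i\>,\quad c=\sum_ic_i,\quad h=p-c,\quad
w_i=(P\xi_i)_{\Ho},\quad W=\sum_i\|w_i\|^2.
$$
Then $0\leq c_i\leq1$ and $0\leq h\leq m$. Moreover, $c_i=1$ if and only
if $\xi_i\in\sigma$.

\begin{lemma}\label{formula}
We have
\begin{align}\label{theta}
\Theta(\sigma)={}&-p(n-p)+(m-h)\sum_i\Big(\frac1{t_i}-1\Big)c_i
+h\sum_i(t_i-1)(1-c_i)\nonumber\\
&+\sum_{i,j}\Big(\frac{t_j}{t_i}-1\Big)c_i(1-c_j)+X,
\end{align}
where
\begin{equation}\label{X}
|X|\leq2(q-1)W\max_i\frac{(1-t_i)^2}{t_i}.
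\end{equation}
In addition,
\begin{equation}\label{W}
W\leq q-c\quad\text{and}\quad mW\leq h(m-h).
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be the base point of $\sigma$. We compute $\Theta$ in the basis
formed by $x$, the $\xi_i$ and an orthonormal basis of $\Ho_x$.

For $a=x$ the flow fixes $x$ and has differential $e^{-s}I$. It
contributes $p^2$.

For a unit vector $a\perp x$, the point $x$ moves along
$\gamma(\theta)=x\cos\theta+a\sin\theta$ with $d\theta/ds=\cos\theta$.
The differential of the flow is $\cos\theta$ times the round parallel
transport. Using this transport, we regard $G$ along $\gamma$ as a family
$G(\theta)$ of operators on $T_x\Sf^n$. Representing $\sigma$ by a
$p$-vector, we have
$$
J\phi^a_s(\sigma)=\cos^p\theta\;F_a(\theta),\qquad
F_a(\theta)=\frac{\|G(\theta)^{1/2}\sigma\|}{\|G^{1/2}\sigma\|}.
$$
Since $\theta'(0)=1$ and $\theta''(0)=0$, it follows that
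\begin{equation}\label{sum}
\Theta(\sigma)=-p(n-p)+\sum_{a\perp x}F_a''(0).
\end{equation}

We claim that, for each $a\perp x$ in our basis,
$$
G(\theta)=e^{\theta A}Ge^{-\theta A},\qquad
A=\sum_\alpha(v_\alpha u_\alpha^T-u_\alpha v_\alpha^T),
$$
where the $u_\alpha,v_\alpha$ form an orthonormal set of eigenvectors of
$G$. Notice that constant vectors orthogonal to $x$ and $a$ are parallel
along $\gamma$. There are three cases.
\begin{itemize}
\item If $a\in\Ho_x$, then $\V_{\gamma(\theta)}$ is spanned by the
eigenvectors $\xi_i\cos\theta+J_ia\sin\theta$, with eigenvalues $t_i$. We
take the $q$ pairs $(u_i,v_i)=(\xi_i,J_ia)$.
\item If $a\in\V_x$ and $q\neq3$, then $\V$ is parallel along $\gamma$,
because the fibers are great spheres. Hence $G$ is parallel, and we take
$A=0$.
\item If $q=3$ and $a=\xi_k$, let $e_ke_i=e_j$. Then $\xi_k=\gamma'$ is
parallel along $\gamma$, whereas $\xi_i$ and $\xi_j$ rotate by the angle
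$\theta$. We take the single pair $(u,v)=(\xi_i,\xi_j)$.
\end{itemize}
This proves the claim.

Let $B=G^{1/2}AG^{-1/2}$ and $S=(B+B^T)/2$. If the columns of the matrix
$E$ are an orthonormal basis of $G^{1/2}\sigma$, then $P=EE^T$ and
$$
F_a(\theta)^2=\det\big(E^Te^{-\theta B^T}e^{-\theta B}E\big).
$$
Expanding the logarithm of the determinant to second order gives
\begin{equation}\label{F}
F_a''(0)=(\tr PS)^2+2\tr(PSB)-2\tr(PSPS).
\end{equation}
Let $\rho_\alpha$ be the eigenvalue of $v_\alpha$ divided by that of
$u_\alpha$, and set $s_\alpha=\rho_\alpha^{1/2}-\rho_\alpha^{-1/2}$. Then
\begin{align*}
B&=\sum_\alpha(\rho_\alpha^{1/2}v_\alpha u_\alpha^T
-\rho_\alpha^{-1/2}u_\alpha v_\alpha^T),\qquad
2S=\sum_\alpha s_\alpha(v_\alpha u_\alpha^T+u_\alpha v_\alpha^T),\\
2SB&=\sum_\alpha\big((\rho_\alpha-1)u_\alpha u_\alpha^T
+(\rho_\alpha^{-1}-1)v_\alpha v_\alpha^T\big).
\end{align*}
Writing $P(u,v)=\<Pu,v\>$, we have
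$\tr PS=\sum_\alpha s_\alpha P(u_\alpha,v_\alpha)$ and
$$
2\tr(PSPS)=\sum_{\alpha,\beta}s_\alpha s_\beta
\big(P(u_\alpha,u_\beta)P(v_\alpha,v_\beta)
+P(u_\alpha,v_\beta)P(u_\beta,v_\alpha)\big).
$$
Since $s_\alpha^2=(\rho_\alpha-1)+(\rho_\alpha^{-1}-1)$, equation
\eqref{F} becomes
\begin{align}\label{F2}
F_a''(0)={}&\sum_\alpha(\rho_\alpha-1)P(u_\alpha,u_\alpha)
\big(1-P(v_\alpha,v_\alpha)\big)\nonumber\\
&+\sum_\alpha(\rho_\alpha^{-1}-1)P(v_\alpha,v_\alpha)
\big(1-P(u_\alpha,u_\alpha)\big)\nonumber\\
&-\sum_{\alpha\neq\beta}s_\alpha s_\beta
P(u_\alpha,u_\beta)P(v_\alpha,v_\beta)\nonumber\\
&+\sum_{\alpha\neq\beta}s_\alpha s_\beta
\big(P(u_\alpha,v_\alpha)P(u_\beta,v_\beta)
-P(u_\alpha,v_\beta)P(u_\beta,v_\alpha)\big).
\end{align}

For vertical $a$ the last two lines are absent. Adding over
$a=\xi_1,\dots,\xi_q$ gives the double sum in \eqref{theta}, which
vanishes if $q\neq3$.

For horizontal $a$ we have $\rho_i=1/t_i$. Let $C$ and $D$ be the
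diagonal blocks of $P$ on $\V_x$ and $\Ho_x$, so that $\tr C=c$ and
$\tr D=h$. Since $J_iJ_j^T$ is skew-symmetric for $i\neq j$, summing over
the basis of $\Ho_x$ yields
$$
\sum_aP(J_ia,J_ja)=\tr(DJ_iJ_j^T)=h\,\delta_{ij}.
$$
Hence the first two lines of \eqref{F2} add up to the two single sums in
\eqref{theta}, and the third line adds up to zero. Let $X$ be the sum of
the fourth line. From $P(\xi_i,J_ja)=\<w_i,J_ja\>$ and the Cauchy-Schwarz
inequality we obtain
$$
|X|\leq2\sum_{i\neq j}|s_is_j|\,\|w_i\|\|w_j\|\leq2(q-1)W\max_is_i^2,
$$
which is \eqref{X}. Now \eqref{theta} follows from \eqref{sum}.

Finally, $P^2=P$ gives $W=\tr(C-C^2)=\tr(D-D^2)$. Then \eqref{W} holds
because $C-C^2\leq I-C$ and $m\tr D^2\geq h^2$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{prop}:}
$(i)$ Since $p=c+h$ and $n-p=(q-c)+(m-h)$, we can write \eqref{theta} as
$\Theta(\sigma)=T_1+T_2+T_3+T_4$, where
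\begin{align*}
T_1&=(m-h)\sum_i\Big(\frac1{t_i}-2\Big)c_i, &
T_2&=h\sum_i(t_i-2)(1-c_i),\\
T_3&=X-h(m-h), &
T_4&=\sum_{i,j}\Big(\frac{t_j}{t_i}-2\Big)c_i(1-c_j).
\end{align*}
If $m=0$ the first three terms vanish. If $m>0$, then \eqref{c1} gives
$T_1\leq0$, $T_2\leq0$ and $(1-t_i)^2/t_i\leq1/2$. Using \eqref{X},
\eqref{W} and $m\geq q+1$ we also obtain
\begin{equation}\label{T3}
T_3\leq\Big(\frac{q-1}{m}-1\Big)h(m-h)\leq-\frac2m\,h(m-h).
\end{equation}

If $q\neq3$, then $T_4=-c(q-c)\leq0$. If $q=3$, then
$$
T_4=-\sum_ic_i(1-c_i)+\Psi,\qquad
\Psi=\sum_{i\neq j}\Big(\frac{t_j}{t_i}-2\Big)c_i(1-c_j).
$$
The function $\Psi$ is affine in each $c_i$, and so its maximum on
$[0,1]^3$ is attained at a vertex. It vanishes at $(0,0,0)$ and
$(1,1,1)$. At $(1,0,0)$ its value is $(t_2+t_3)/t_1-4\leq0$. Its values
at the five remaining vertices are
$$
\frac{t_1+t_3}{t_2}-4,\qquad\frac{t_1+t_2}{t_3}-4,\qquad
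\frac{t_j}{t_i}+\frac{t_j}{t_k}-4\;\;\text{with}\;\;\{i,j,k\}=\{1,2,3\}.
$$
Each of these is at most $t_3/t_1+t_3/t_2-4<0$. Thus $T_4\leq0$, and
therefore $\Theta(\sigma)\leq0$.

Suppose that $\Theta(\sigma)=0$, so that all four terms vanish. We claim
that $h=0$. Otherwise \eqref{T3} gives $h=m$, and then $T_2=0$ gives
$c=q$. This means that $p=n$, which is excluded. Hence $c=p>0$. Now
$T_4=0$ implies that either all the $c_i$ equal $1$, or $q=3$,
$(c_1,c_2,c_3)=(1,0,0)$ and $t_2+t_3=4t_1$. Accordingly, $\sigma=\V$ or
$\sigma=\R\xi_1$, and the former requires $m>0$. If $m>0$, then $T_1=0$
shows that $t_i=1/2$ whenever $c_i=1$. This proves part $(i)$.
\vspace{1ex}

\noindent $(ii)$ In this case \eqref{theta} reads
$$
\Theta(\sigma)=-(m-h)\Big(p-\frac{1-t}{t}\,c\Big)
-(q-c)\big(p+(1-t)h\big)+X.
$$
The lower bound on $t$ is equivalent to $(1-t)/t\leq p/q$, and also to
$p\geq(1-t)(p+q)$. Since $h\geq p-q$, the latter yields
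$p+(1-t)h\geq2p(1-t)$. Then \eqref{X} and \eqref{W} give
$$
X\leq\frac{q-1}{q}\,2p(1-t)(q-c)
\leq\frac{q-1}{q}\big(p+(1-t)h\big)(q-c).
$$
Consequently,
$$
\Theta(\sigma)\leq-(m-h)\Big(p-\frac{1-t}{t}\,c\Big)-\frac pq\,(q-c),
$$
and both terms on the right are nonpositive. Equality forces $c=q$, that
is, $\V\subset\sigma$. Then $m-h=n-p>0$, and hence $(1-t)q=tp$.\qed
\vspace{2ex}

It remains to relate the hypotheses of Proposition \ref{prop} to the
curvature.

\begin{lemma}\label{pinch}
Let $g$ be as in \eqref{metric} with $0<\max K\leq5\min K$. Then
\eqref{c1} and \eqref{c2} hold. Moreover, if $q=3$ and $t_2+t_3=4t_1$,
then $t_2=t_3$.
\end{lemma}

\begin{proof}
If $m>0$, the Hopf map is a Riemannian submersion with totally geodesic
fibers. For a horizontal unit vector $a$, the formulas of O'Neill
\cite{ON} give
\begin{equation}\label{oneill}
K(a,\xi_i)=t_i\quad\text{and}\quad K(a,J_ia)=4-3t_i.
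\end{equation}
Comparing these two values shows that $1/2\leq t_i\leq5/4$, and this
implies \eqref{c1}.

Let $q=3$. The fiber is totally geodesic and is isometric to $\Sf^3$
with a left invariant metric. By \cite{Mi}, for $\{i,j,k\}=\{1,2,3\}$ we
have
$$
t_1t_2t_3\,K(\xi_j,\xi_k)=(t_j-t_k)^2-3t_i^2+2t_i(t_j+t_k).
$$
Set $u=(t_2+t_3)/t_1\geq2$ and $d=(t_3-t_2)/t_1\geq0$. Up to a common
positive factor, $K(\xi_2,\xi_3)$ and $K(\xi_1,\xi_2)$ are equal to
$d^2+2u-3$ and $1-2d(u-1)-d^2$, respectively. The inequality
$K(\xi_2,\xi_3)\leq5K(\xi_1,\xi_2)$ thus becomes
$$
10d(u-1)+6d^2\leq8-2u.
$$
It follows that $u\leq4$, with equality only if $d=0$. It also follows
that $d\leq2/5$, and hence
$$
\frac{t_3}{t_1}+\frac{t_3}{t_2}\leq\frac{u+d}{2}+1+d\leq\frac{18}{5}<4.
$$
This gives \eqref{c2}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Assume that $M^n$ carries a stable varifold $\mu$. By \cite{LS} it is not
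a round sphere, where \eqref{sum} reduces to $\Theta=-p(n-p)$. By Theorem
\ref{class} it is homothetic to $(\Sf^n,g)$ with $g$ as in
\eqref{metric}. Lemma \ref{pinch} and part $(i)$ of Proposition
\ref{prop} give $\Theta\leq0$. Then $(\#)$ shows that $\Theta$ vanishes
$\mu$-almost everywhere, and so we are in case (a) or (b) of that
proposition.

In case (a) the metric is that of $\Sf^n_{1/2}$ and $\mu$ is tangent to
the fibers. In case (b), Lemma \ref{pinch} gives
$(t_1,t_2,t_3)=(1/2,1,1)$, after rescaling if $m=0$. This is the Berger
sphere $\Sf^n_{1/2}$ of the circle fibration generated by $\xi_1$, and
again $\mu$ is tangent to the fibers. From now on $q$ denotes the
dimension of these fibers.

By Proposition \ref{geod} below, $M^n$ is homothetic to one of the
geodesic spheres in the statement, and these have $\min K=1$ and
$\max K=5$. Hence $(*)$ forces the homothety to be an isometry. In
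particular $\max K=5\min K$, which proves the last assertion of part
$(i)$. The fibers are stable by Proposition \ref{great}.

Finally, let $\mu$ come from a current. Let $\nu$ be its mass measure on
$M^n$, and disintegrate $\nu$ along the Hopf map $\pi$. The first
variation vanishes on the fields $(f\circ\pi)Y$, where $Y$ is vertical
and $f$ is a smooth function on the base. Letting $Y$ range over a
countable $C^1$-dense set, we see that almost every conditional measure
annihilates the divergences of all vector fields on its fiber. It is
therefore a multiple of the volume, and
$$
\nu=\int\operatorname{vol}_{\pi^{-1}(y)}\,d\lambda(y)
$$
for a finite measure $\lambda$ on the base. A fiber meets the ball
$B_\varepsilon(x)$ only if it lies over $B_\varepsilon(\pi(x))$, and then
it does so in a set of volume $O(\varepsilon^q)$. Thus the
$q$-dimensional density of $\nu$ at $x$ equals $\lambda(\{\pi(x)\})$. For
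a rectifiable current this density is at least $1$ at $\nu$-almost every
point. Hence $\lambda$ is a finite sum of point masses.\qed

\section{Proof of Theorem \ref{thm2}}

If $t\geq1/2$ we apply part $(i)$ of Proposition \ref{prop}. Since the
$t_i$ coincide, condition \eqref{c2} holds and case (b) cannot occur. If
$t<1/2$, then $p>q$ and we apply part $(ii)$. In both situations
$\Theta\leq0$, and $(\#)$ gives $\Theta=0$ almost everywhere. The
equality statements then yield that $p\geq q$, that $t=b(p,q)$, and that
$\V\subset\sigma$ for $\mu$-almost every $\sigma$.

Let $\mu$ be given by a compact connected embedded submanifold $\Sigma$.
Its tangent spaces contain $\V$, and thus $\Sigma=\pi^{-1}(L)$ for a
compact connected submanifold $L$ of positive codimension in the base.
The volume of the preimage of a submanifold of the base is a fixed
multiple of the volume of that submanifold. Lifting vector fields
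horizontally, we conclude that $L$ is a point or a stable minimal
submanifold.

By \cite{LS}, the compact stable minimal submanifolds of $\C P^r$ are
complex, and a round sphere has none of positive dimension and
codimension. By Ohnita \cite{Oh}, the connected ones in $\Hq P^r$ are
quaternionic projective subspaces. Since the base for $q=7$ is a round
$8$-sphere, parts $(i)$ to $(iii)$ follow.\qed

\section{Examples}

We check here that the limiting cases of both theorems do occur.

\subsection{Geodesic spheres}

The following is well known; see \cite{BK}.

\begin{proposition}\label{geod}
The geodesic sphere of radius $\pi/4$ in $\C P^k$, $\Hq P^k$, $k\geq2$,
or $\Oc P^2$ is homothetic to $\Sf^n_{1/2}$, and it has $\min K=1$ and
$\max K=5$.
\end{proposition}

\begin{proof}
The metric of the geodesic sphere of radius $\rho$ is $\sin^2\rho$ times
that of $\Sf^n_t$ with $t=\cos^2\rho$. Its principal curvatures are
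$\cot\rho$ and $2\cot2\rho$, which equal $1$ and $0$ for $\rho=\pi/4$.
The Gauss equation then gives $1\leq K\leq5$. Both values are attained,
since they are twice the curvatures in \eqref{oneill}.
\end{proof}

\subsection{Great spheres}

\begin{proposition}\label{great}
Let $\Sigma^p\subset\Sf^n_t$ be the unit sphere of a nonzero proper
$\F$-linear subspace if $\F=\C$ or $\Hq$, or a Hopf fiber if $\F=\Oc$.
Then $\Sigma^p$ is minimal, and it is stable if and only if
$t\leq q/(p+q)$.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is the unit sphere of the first factor of
$\F^k\times\F^l$. Normal vector fields are then maps
$y\colon\Sigma\to\F^l$, and we use the variation
$$
x\mapsto(x,\varepsilon y(x))/\|(x,\varepsilon y(x))\|.
$$
For $v\in\V_x$ define $L_x(v)y=ye$ if $\F\neq\Oc$ and $v=xe$, and
$L_x(v)y=(y\bar x)v$ if $\F=\Oc$. If $v$ is a unit vector, then $L_x(v)$
is an isometry of $\F^l$. Up to $O(\varepsilon^2)$, the vertical space at
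the displaced point consists of the vectors $(v,\varepsilon L_x(v)y)$
with $v\in\V_x$. To the same order, the displaced tangent plane consists
of the vectors $(v,\varepsilon\,dy(v))$ with $v\in T_x\Sigma$.

Let $C_0$ be the vertical block of the round orthogonal projection onto
the displaced plane, and let $v_1,\dots,v_q$ be a round orthonormal basis
of $\V_x$. Then $I-C_0\geq0$ and
$$
\tr(I-C_0)=\varepsilon^2\sum_i\|dy(v_i)-L_x(v_i)y\|^2+O(\varepsilon^3).
$$
On this plane, the ratio of the volume element of $\Sf^n_t$ to the round
one is
$$
\det\big(I+(t-1)C_0\big)^{1/2}
=t^{q/2}\Big(1+\frac{1-t}{2t}\tr(I-C_0)+O(\varepsilon^4)\Big).
$$
Combining this with the variation of the round volume of a great sphere,
we find that the first variation vanishes and that the second one is
$t^{q/2}Q(y)$. Here, with respect to the round metric,
$$
Q(y)=\int_\Sigma\Big(\|dy\|^2-p\|y\|^2
+\frac{1-t}{t}\sum_i\|dy(v_i)-L_x(v_i)y\|^2\Big).
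$$

Write $y=y_0+y_1$, where $y_0$ is constant and $y_1$ has mean zero. The
vector valued one-form $v\mapsto L_x(v)y_0$ is divergence free on each
fiber. If $\F\neq\Oc$, this is because it takes constant values on the
orthonormal Killing fields $\xi_i$. If $\F=\Oc$, its divergence is
$$
\sum_i(y_0\bar v_i)v_i-7(y_0\bar x)x=7y_0-7y_0=0.
$$
Integrating by parts along the fibers, we obtain
$$
\int_\Sigma\sum_i\<L_x(v_i)y_0,\,dy_1(v_i)-L_x(v_i)y_1\>
=-q\int_\Sigma\<y_0,y_1\>=0.
$$
Therefore $Q(y)=Q(y_0)+Q(y_1)$, and
$$
Q(y_0)=\Big(\frac{1-t}{t}\,q-p\Big)\|y_0\|^2\operatorname{vol}(\Sf^p).
$$
If $t>q/(p+q)$, this is negative for $y_0\neq0$. If $t\leq q/(p+q)$, it
is nonnegative. In that case also $Q(y_1)\geq0$, since $t<1$ and the
first positive eigenvalue of the Laplacian of $\Sf^p$ is $p$.
\end{proof}

\end{document}
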